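\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\si}{\mathsf{s}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

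\title{\bf Factorization of algebraic motions over dual quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper carries the factorization theory of motion polynomials beyond rational curves. We prove that every bounded rigid body motion parametrized by a real algebraic curve, of any genus, is a product of rotations about fixed axes whose joint parameters are rational functions on the same curve. For unbounded motions, three additional translations suffice. We also solve the problem for rational motions with two parameters: a reduced bivariate motion polynomial is a product of rotations if, and only if, it is bounded and its norm is a sum of two coprime squares. This criterion fails for three parameters. As an application, every bounded motion parametrized by a curve is performed by a linkage with revolute joints whose whole configuration space is isomorphic to that curve.
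\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A \emph{motion polynomial} is a polynomial over the algebra $\D\hh$ of dual quaternions whose norm is real and nonzero. Such polynomials parametrize the rational motions of a rigid body. It was discovered in~\cite{hss} that a generic one splits into linear factors and that these factors describe the joints of a mechanism. Bounded motion polynomials were then shown to split after multiplication by a real polynomial, in the plane~\cite{gallet} and in space~\cite{lss}. This led to a version of Kempe's universality theorem for rational space curves~\cite{lsskempe}. The article~\cite{gst}, which is our starting point, analyzed the non-generic case through the zeros of slice functions. More recently, \cite{lsss} decided when a reduced bounded motion polynomial needs no real cofactor, while~\cite{lly} studied decompositions in other classical groups.

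All these results concern motions parametrized by a line, a restriction pointed out in the survey~\cite{schicho}. It is a serious one, since already the general planar four-bar linkage moves along a curve of genus one. It is also tied to the method, which removes the zeros of the norm one conjugate pair at a time: on a curve of positive genus, no rational function has just one simple zero. Much less is known for two parameters. The works~\cite{sk,ls,fls} study the factorization of bivariate quaternionic polynomials. In particular, \cite{ls} obtains univariate linear factors, up to a real cofactor, when the norm is a product of univariate polynomials. A special family of bivariate motion polynomials is constructed in~\cite{fpss}.

Our aim is to remove the restriction to rational curves. We look for decompositions into rotations about fixed axes and translations in fixed directions, with joint parameters in the \emph{same} function field as the motion. For the field $\rr(t)$, this is factorization up to a real cofactor as in~\cite{lss}. Euler angles do not answer the question, because they require a square root. We prove that such a decomposition exists for every motion parametrized by a real algebraic curve, and that rotations suffice exactly when the motion is bounded (Theorem~\ref{thm:curves}). For rational motions with two parameters there is an obstruction, and we determine it completely in terms of the norm (Theorem~\ref{thm:two}). Finally, we show that a motion is a product of rotations if, and only if, some linkage with revolute joints performs it without extra branches or components (Theorem~\ref{thm:linkage}). These are existence results: we do not bound the number of factors.

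The proof lifts a motion from a curve to the plane and then removes the irreducible factors of the norm in order of decreasing degree. This induction is modeled on Milnor's computation of the $K$-groups of a rational function field~\cite{milnor}. Its new ingredient is Theorem~\ref{thm:transitive}, which says that factors of lower degree act transitively on the directions at a zero of the norm. We also use a theorem of Witt~\cite{witt}, a ring introduced by Dress~\cite{dress} and, in the last section, the scheme of Kempe's construction~\cite{kempe}.

Section~\ref{sec:fields} introduces motions over function fields and the obstruction to their factorization. Section~\ref{sec:zeros} is devoted to the transitivity theorem. Primal parts are factorized in Section~\ref{sec:primal} and arbitrary motions in Section~\ref{sec:motions}, which also contains consequences for slice regular functions. Linkages are the subject of Section~\ref{sec:linkages}.

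\section{Dual quaternions over function fields}\label{sec:fields}

In this section we fix our notation, which follows~\cite{gst}, and we find a necessary condition for factorization.

\subsection{Motions}

Let $\hh$ be the algebra of quaternions and let $\D\hh=\hh+\epsilon\hh$, with $\epsilon$ central and $\epsilon^2=0$. An element $h=h_1+\epsilon h_2$ has primal part $h_1$, conjugate $h^c=h_1^c+\epsilon h_2^c$ and norm $n(h)=hh^c$. The sets of square roots of $-1$ in the two algebras are denoted by $\s_\hh\subset\s_{\D\hh}$. The elements of $\s_{\D\hh}$ represent the oriented lines of $\rr^3=\im(\hh)$. The symbol $\iota$ denotes a further, central, square root of $-1$, and a bar denotes the conjugation $\iota\mapsto-\iota$.

A \emph{real function field with $r$ parameters} is the field $K$ of rational functions on an irreducible real algebraic set $X$ of dimension $r$. Equivalently, it is a finitely generated extension of $\rr$, of transcendence degree $r$, in which $-1$ is not a sum of squares. An element of $K$ is \emph{bounded} if it is bounded on a nonempty Zariski open subset of $X$. We set $\hh_K:=\hh\otimes_\rr K$, which is a division algebra, and $\D\hh_K:=\D\hh\otimes_\rr K$. \emph{Coordinates} always refer to the standard real bases.

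\begin{definition}
A \emph{motion} over $K$ is an element $M=M_1+\epsilon M_2$ of $\D\hh_K$ with $n(M)\in K^*$. It decomposes as
\begin{equation}\label{eq:decomposition}
M=\left(1+\tfrac12\epsilon v\right)M_1,\qquad v:=2M_2M_1^{-1}\in\im(\hh_K),
\end{equation}
and it acts by $x\mapsto M_1xM_1^{-1}+v$. It is \emph{bounded} if the coordinates of $v$ are bounded.
\end{definition}

The action determines $M$ up to a factor in $K^*$. The motions of a single joint are the following.

\begin{definition}
A \emph{rotation} over $K$ is a motion $a+bh$, where $a,b\in K$ are not both zero and the \emph{axis} $h\in\s_{\D\hh}$ is constant. Its \emph{phase} is
\[u=\frac{a+\iota b}{a-\iota b}=\co(u)+\iota\,\si(u),\qquad \co(u):=\frac{a^2-b^2}{a^2+b^2},\quad \si(u):=\frac{2ab}{a^2+b^2}.\]
A \emph{translation} over $K$ is a motion $1+\epsilon fe$, where $f\in K$ and $e\in\im(\hh)$ is constant. We let $\Rot(K)$ denote the set of finite products of rotations, and $\Gamma(K)\subseteq\hh_K^*$ the set of finite products of rotations with axes in $\s_\hh$.
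\end{definition}

Here $\co(u)$ and $\si(u)$ are the cosine and the sine of the rotation angle.

\begin{remark}\label{rmk:constants}
Both $\Rot(K)$ and $\Gamma(K)$ are groups containing $K^*$. Moreover, $\Rot(K)$ contains all constant motions. Indeed, each element of $\hh^*$ is a rotation, and $1+\epsilon e=(-h)(h+\epsilon he)$ whenever $h\in\s_\hh$ is orthogonal to $e\in\im(\hh)$.
\end{remark}

\begin{remark}\label{rmk:niven}
By the fundamental theorem of algebra for quaternions~\cite{niven}, each nonzero element of $\hh[t]$ is a constant times a product of factors $t-e$ with $e\in\hh$. These factors are rotations, whence $\Gamma(\rr(t))=\hh_{\rr(t)}^*$.
\end{remark}

\subsection{Split polynomials}

Let $B$ be either $\rr[t,s]$ or the ring $F[s]$ over a real function field $F$.

\begin{definition}
An irreducible $P\in B$ is \emph{split} if $-1$ is a square in the field of fractions of $B/(P)$.
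\end{definition}

\begin{remark}\label{rmk:split}
The ring $B[\iota]/(P)$ has no nilpotents, and it is a domain exactly when $P$ is not split. Therefore, $P$ is split if, and only if, it equals $\pi\bar\pi$ up to a unit of $B$, for an irreducible $\pi\in B[\iota]$ that is not associate to $\bar\pi$. If $a,b\in B$ are coprime, then each irreducible factor of $a^2+b^2$ is split and one of its factors $\pi,\bar\pi$ divides $a+\iota b$.
\end{remark}

The next lemma provides the obstruction, along with a way to specialize factorizations.

\begin{lemma}\label{lemma:special}
Let $V\supset\rr$ be a discrete valuation ring of $K$, whose residue field $K'$ contains no square root of $-1$. Suppose that the coordinates of $M\in\Rot(K)$ lie in $V$ and that one of them is a unit. Then $n(M)$ is a unit of $V$. If $K'$ is a real function field and $M\in\Gamma(K)$, then the residue class of $M$ belongs to $\Gamma(K')$.
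\end{lemma}

\begin{proof}
We can write $M=f\prod_l(a_l+b_lh_l)$, where $f\in K^*$ and where $a_l,b_l\in V$ do not both vanish in $K'$. By our hypothesis on $K'$, each $a_l^2+b_l^2$ is a unit. Thus, the norm of the product is a unit and so is one of its coordinates. It follows that $f$ is a unit, whence so is $n(M)$. The second statement follows by reducing the same equality modulo the maximal ideal.
\end{proof}

\section{Directions at a zero of the norm}\label{sec:zeros}

Throughout this section, $F$ is a real function field with one parameter and $L:=F(\iota)$. We study the values that polynomials in $\hh_F[s]$ take at a zero of a split polynomial.

\begin{definition}
For $d\geq0$, let $\G_d$ be the set of nonzero $Q\in\hh_F[s]$ such that each irreducible factor of $n(Q)\in F[s]$ is split and has degree at most $2d$.
\end{definition}

The set $\G_d$ is closed under multiplication and conjugation, and $\G_0=\hh_F^*$.

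Let us fix a monic split polynomial $P=\pi\bar\pi$, with $\pi\in L[s]$ monic of degree $d\geq1$. Let $E:=L[s]/(\pi)$ and let $\sigma\in E$ be the class of $s$. Then $E$ is a function field in one variable over $\cc$, and $\pi(\sigma)=0\neq\bar\pi(\sigma)$. We identify $\hh\otimes_\rr E$ with the algebra of $2\times2$ matrices over $E$ by
\[q_0+q_1i+q_2j+q_3k\longmapsto\begin{pmatrix}q_0+\iota q_1&q_2+\iota q_3\\-q_2+\iota q_3&q_0-\iota q_1\end{pmatrix}.\]
Each $Q\in\hh_F[s]$ now has a matrix value $Q(\sigma)$, with determinant $n(Q)(\sigma)$. This value is zero if, and only if, $P$ divides $Q$. The values of the elements of $\G_0$ are the nonzero matrices $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$ with $a,b\in L$.

The values of the elements of $\G_{d-1}$ are invertible and their classes form a subgroup $G$ of $\mathrm{PGL}_2(E)$. It acts by M\"obius transformations on the set of directions $\pp^1(E)=E\cup\{\infty\}$. Our goal is to prove that this action is transitive. In the preparatory steps, we assume $d\geq2$.

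Let $\Y:=F+F\sigma+\dots+F\sigma^{d-1}$, so that $E=\Y\oplus\iota\Y$. For $x=y_1+\iota y_2$ with $y_1,y_2\in\Y$, we set $x^*:=y_1-\iota y_2$. The map $x\mapsto x^*$ is not multiplicative, but $\nu(\sigma)^*=\bar\nu(\sigma)$ for all $\nu\in L[s]$ of degree less than $d$. Let $\Theta$ be the multiplicative group generated by the quotients $x/x^*$ with $x\neq0$. The finite sums of elements of $\Theta$ form a subring $\A$ of $E$. Since $\Theta$ contains all complex numbers of modulus $1$, the ring $\A$ contains $\cc$.

\begin{remark}\label{rmk:lower}
If $y_1,y_2\in\Y$ are not both zero and $h\in\s_\hh$, then the class of $y_1+y_2h$ belongs to $G$. Indeed, up to a scalar, it is the value of $a+bh$ for coprime $a,b\in F[s]$ of degree less than $d$, and $a+bh\in\G_{d-1}$ by Remark~\ref{rmk:split}. Taking $h=i$, we see that $G$ contains $\xi\mapsto\theta\xi$ for all $\theta\in\Theta$.
\end{remark}

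The first step exploits a reducible member of the pencil spanned by $\pi$ and $\bar\pi$.

\begin{lemma}\label{lemma:pencil}
There exists $\lambda\in\Theta\cap L$ with $\lambda\bar\lambda\neq1$.
\end{lemma}

\begin{proof}
Since $\pi$ and $\bar\pi$ are not proportional, $\pi(X)\bar\pi(X')-\bar\pi(X)\pi(X')$ is a nonzero polynomial. After the invertible substitution $X=\alpha+\iota\beta$, $X'=\alpha-\iota\beta$, it cannot vanish for all $\alpha,\beta\in\rr$. Hence, there exists $z\in\cc$ with $\pi(z)\bar\pi(\bar z)\neq\bar\pi(z)\pi(\bar z)$. As $\pi$ is irreducible of degree $d\geq2$, neither $\pi$ nor $\bar\pi$ has a root in $L$. We set $\lambda:=-\pi(z)/\bar\pi(z)$, so that $\lambda\bar\lambda\neq1$. Then
\[\pi+\lambda\bar\pi=(s-z)\,\nu,\qquad\bar\pi+\bar\lambda\pi=(s-\bar z)\,\bar\nu\]
for some nonzero $\nu\in L[s]$ of degree less than $d$. We evaluate both equalities at $\sigma$ and divide, obtaining
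\[\lambda=\frac{\sigma-z}{(\sigma-z)^*}\cdot\frac{\nu(\sigma)}{\nu(\sigma)^*}\in\Theta.\qedhere\]
\end{proof}

The element $\lambda$ produces unipotent elements of $G$.

\begin{lemma}\label{lemma:unipotent}
There exists $\gamma\in E^*$ such that $G$ contains $\xi\mapsto\xi+x$ for all $x\in\gamma\A$.
\end{lemma}

\begin{proof}
The group $G$ contains the class of
\[\begin{pmatrix}\bar\lambda&1\\-1&\lambda\end{pmatrix}\begin{pmatrix}\lambda&0\\0&1\end{pmatrix}\begin{pmatrix}1&-1\\1&1\end{pmatrix}=\begin{pmatrix}1+\lambda\bar\lambda&1-\lambda\bar\lambda\\0&2\lambda\end{pmatrix},\]
because the outer factors come from $\G_0$. This is a map $\phi(\xi)=\alpha\xi+\beta$ with $\beta\neq0$. Since $-1\in\Theta$, the group $G$ also contains $\xi\mapsto\phi(-\phi^{-1}(-\xi))=\xi+2\beta$. Conjugation by $\xi\mapsto\theta\xi$ yields $\xi\mapsto\xi+2\beta\theta$ for all $\theta\in\Theta$. We may therefore take $\gamma:=2\beta$.
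\end{proof}

We now determine $\A$. For a place $w$ of $E$ over $\cc$, we denote by $\ord_w$ the order of vanishing at $w$ and by $\xi(w)\in\cc\cup\{\infty\}$ the value of $\xi\in\pp^1(E)$ at $w$. Let $\Sigma$ be the set of places where no element of $\A$ has a pole.

\begin{lemma}\label{lemma:ring}
The following properties hold.
\begin{enumerate}
\item If $x=y_1+\iota y_2$ with $y_1,y_2\in\Y$, then $y_1,y_2\in x\A$.
\item $\A=\{x\in E:\ord_wx\geq0\text{ for all }w\in\Sigma\}$.
\item At each $w\in\Sigma$, every quotient of nonzero elements of $\Y$ has its value in $\rr\cup\{\infty\}$.
\item The set $\Sigma$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item For $x\neq0$, we have $2y_1/x=1+x^*/x$ and $2\iota y_2/x=1-x^*/x$.

\item Let $\mathfrak m$ be a maximal ideal of $\A$. If $x=y_1+\iota y_2\neq0$, the elements $y_1/x$ and $\iota y_2/x$ of $\A$ add up to $1$. Thus, one of them is a unit of the localization $\A_{\mathfrak m}$, and $x$ is a unit times some $y\in\Y$. The same observation, applied to $1+\iota y$, shows that $y$ or $1/y$ belongs to $\A_{\mathfrak m}$. Hence, $x$ or $1/x$ does. This proves that $\A_{\mathfrak m}$ is a valuation ring of $E$ containing $\cc$. It is therefore $E$ or the local ring of a place in $\Sigma$. The claim follows because $\A=\bigcap_{\mathfrak m}\A_{\mathfrak m}$.

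\item If $y_1/y_2$ took a value $z\in\cc\setminus\rr$ at $w$, then for $x:=y_1-zy_2$ the element $x^*/x=(y_1-\bar zy_2)/(y_1-zy_2)$ of $\A$ would have a pole at $w$.

\item Let $w\in\Sigma$. By property 3, the value at $w$ of each quotient $x/x^*$ has modulus $1$. Hence, $|\lambda(w)|=1$. Write $\lambda=\lambda_1+\iota\lambda_2$ with $\lambda_1,\lambda_2\in F\subset\Y$. By properties 1 and 3, the values $\lambda_1(w),\lambda_2(w)$ are real numbers. Thus, $\lambda\bar\lambda=\lambda_1^2+\lambda_2^2$ has value $1$ at $w$. We conclude that $\Sigma$ consists of zeros of the nonzero function $1-\lambda\bar\lambda$.\qedhere
\end{enumerate}
\end{proof}

We can now prove the main result of this section, for all $d\geq1$.

\begin{theorem}\label{thm:transitive}
The group $G$ acts transitively on $\pp^1(E)$.
\end{theorem}

\begin{proof}
We show that each $\xi\in\pp^1(E)$ lies in the orbit of $0$. This is true for $\xi=\infty$, thanks to the quaternion $j$. If $d=1$, then $E=L$ and $\left(\begin{smallmatrix}1&\xi\\-\bar\xi&1\end{smallmatrix}\right)$ maps $0$ to $\xi$. Let us therefore suppose $d\geq2$. By Lemma~\ref{lemma:unipotent}, it suffices to move $\xi$ into $\gamma\A$. If $\Sigma=\emptyset$, then $\gamma\A=E$. We therefore assume $\Sigma\neq\emptyset$, and we use Lemma~\ref{lemma:ring} throughout.

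As a first step, we move $\xi$ to a function that vanishes at all places in $\Sigma$. By the approximation theorem for places, there exists $x=y+\iota y'\in E$, with $y,y'\in\Y$, that takes pairwise distinct real values on the finite set $\Sigma$. Then $x,y,y'$ belong to $\A$ and $y,y'$ take real values on $\Sigma$. Hence, $y(w)=x(w)$ for all $w\in\Sigma$. Since $\hh^*$ acts transitively on $\pp^1(\cc)$, we can choose $c_w\in\hh^*$ mapping $\xi(w)$ to $0$. Lagrange interpolation at the real nodes $y(w)$ yields $W\in\hh[X]$ with $W(y(w))=c_w$ for all $w\in\Sigma$. The matrix $W(y)$ is regular at each $w\in\Sigma$, with invertible value $c_w$. Thus, it maps $\xi$ to a function that vanishes on $\Sigma$. Moreover, $W(y)$ is a constant times a product of factors $y-e$ with $e\in\hh$, by Remark~\ref{rmk:niven}. Its class belongs to $G$ by Remark~\ref{rmk:lower}.

As a second step, we raise the order of vanishing. Suppose that $\xi=y_1+\iota y_2\neq0$ vanishes on $\Sigma$. By Remark~\ref{rmk:lower}, the group $G$ contains the classes of
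\[1-y_1j=\begin{pmatrix}1&-y_1\\y_1&1\end{pmatrix},\qquad1-y_2k=\begin{pmatrix}1&-\iota y_2\\-\iota y_2&1\end{pmatrix}.\]
The former maps $\xi$ to $\iota y_2/(1+y_1\xi)$, which the latter maps to
\[\xi'=\frac{-\iota\,y_1y_2\,\xi}{1+y_1\xi+y_2^2}.\]
Since $y_1,y_2\in\xi\A$, we have $\ord_w\xi'\geq3\ord_w\xi$ for all $w\in\Sigma$. After finitely many repetitions, we reach a function whose order at each $w\in\Sigma$ is at least $\ord_w\gamma$. This function belongs to $\gamma\A$.
\end{proof}

\section{Factorization of the primal part}\label{sec:primal}

In this section we factorize quaternions over function fields. We start with polynomials whose norm has only split factors.

\begin{proposition}\label{prop:descent}
Let $F$ be a real function field with one parameter. For all $d\geq0$, the set $\G_d$ is included in the group $\Gamma'$ generated by $\hh_F^*$ and by the rotations $a+bi$ over $F(s)$.
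\end{proposition}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being clear. For $Q\in\G_d$ with $d\geq1$, we use a second induction on the number $m$ of irreducible factors of $n(Q)$ having degree $2d$, counted with multiplicity. If $m=0$, then $Q\in\G_{d-1}$.

Otherwise, let $P=\pi\bar\pi$ be one such factor and adopt the notation of Section~\ref{sec:zeros}. The matrix $Q(\sigma)$ is singular, so its image is included in a line of $E^2$. By Theorem~\ref{thm:transitive}, there exists $R\in\G_{d-1}$ such that the image of $(RQ)(\sigma)$ is included in the first coordinate axis. Write $\pi=a+\iota b$ with $a,b\in F[s]$ and set $U:=a+bi$. Then $n(U)=P$ and $U(\sigma)=\operatorname{diag}(0,\bar\pi(\sigma))$. Consequently, $(URQ)(\sigma)=0$, that is, $URQ=PQ'$ for some $Q'\in\hh_F[s]$. We obtain
\[Q=R^{-1}U^cQ',\qquad n(Q')=n(R)\,\frac{n(Q)}{P}.\]
Now $R\in\Gamma'$ by the first induction. Moreover, $Q'\in\G_d$ and $n(Q')$ has $m-1$ factors of degree $2d$. Hence, $Q'\in\Gamma'$ by the second induction, and $Q\in\Gamma'$.
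\end{proof}

To pass from polynomials to arbitrary curves, we need Witt's theorem~\cite{witt}: \emph{in a function field in one variable over $\rr$, every sum of squares is a sum of two squares.}

\begin{theorem}\label{thm:primal}
If $K$ is a real function field with one parameter, then $\Gamma(K)=\hh_K^*$.
\end{theorem}

\begin{proof}
By the primitive element theorem, $K=F[s]/(P_0)$, where $F=\rr(t)$ and $P_0$ is irreducible. Let $q=q_0+q_1i+q_2j+q_3k\in\hh_K^*$. We will lift $q$ to a polynomial whose norm is a sum of two coprime squares.

By Witt's theorem, $n(q)=x^2+y^2$ with $x,y\in K$. These are not both zero, so we may assume $x\neq q_0$ after possibly swapping them or changing the sign of $x$. Dividing $q,x,y$ by $x-q_0$, we may further assume $x-q_0=1$. Then $x+q_0=q_1^2+q_2^2+q_3^2-y^2$, whence
\begin{equation}\label{eq:x}
2x=1+q_1^2+q_2^2+q_3^2-y^2.
\end{equation}
Choose any lifts $Q_1,Q_2,Q_3\in F[s]$ of $q_1,q_2,q_3$ and set $S:=1+Q_1^2+Q_2^2+Q_3^2$. Since $-1$ is not a sum of squares in $K$, the polynomials $S$ and $P_0$ are coprime. By the Chinese remainder theorem, $y$ has a lift $Y$ with $Y\equiv1$ modulo $S$. We define
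\[X:=\tfrac12(S-Y^2),\qquad Q:=X-1+Q_1i+Q_2j+Q_3k.\]
By~\eqref{eq:x}, $X$ lifts $x$ and $Q$ lifts $q$. Moreover,
\[n(Q)=(X-1)^2+S-1=X^2+Y^2,\]
and $X,Y$ are coprime because $S,Y$ are. By Remark~\ref{rmk:split}, $Q\in\G_d$ for some $d$. Proposition~\ref{prop:descent} and Remark~\ref{rmk:niven} now give $Q\in\Gamma(F(s))$. Finally, Lemma~\ref{lemma:special}, applied to the localization of $F[s]$ at $P_0$, gives $q\in\Gamma(K)$.
\end{proof}

The theorem extends to all dimensions. Recall that a \emph{Givens rotation} is an element of $\mathrm{SO}(2,K)$ acting on two of the coordinates of $K^N$.

\begin{corollary}
If $K$ is a real function field with one parameter, then $\mathrm{SO}(N,K)$ is generated by Givens rotations for all $N\geq2$.
\end{corollary}

\begin{proof}
The case $N=2$ is trivial. For $N=3$, we have $\mathrm{SO}(3,K)=\hh_K^*/K^*$. Each $a+bh$ with $h\in\s_\hh$ is conjugate to $a+bi$ by a constant quaternion, and each element of $\mathrm{SO}(3,\rr)$ is a product of Givens rotations. Thus, Theorem~\ref{thm:primal} applies.

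Let $N>3$. Two nonzero vectors of $K^3$ with equal norms lie in the same orbit of $\mathrm{SO}(3,K)$. By Witt's theorem, each vector of $K^3$ can thus be mapped to one whose last coordinate is zero. Repeating this step, we bring the first column of a given matrix to the form $(x,y,0,\dots,0)$, and then to $(1,0,\dots,0)$. We conclude by induction on $N$.
\end{proof}

Feeding Theorem~\ref{thm:primal} back into Proposition~\ref{prop:descent}, we settle the case of the product of a curve and a line.

\begin{corollary}\label{cor:ruled}
Let $F$ be a real function field with one parameter and let $Q\in\hh_F[s]$ be nonzero. If all irreducible factors of $n(Q)$ are split, then $Q\in\Gamma(F(s))$. The converse holds when the coordinates of $Q$ have no common factor.
\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{prop:descent}, since $\hh_F^*=\Gamma(F)$. For the converse, apply Lemma~\ref{lemma:special} at each irreducible polynomial that is not split.
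\end{proof}

\section{Factorization of motions}\label{sec:motions}

We now take the dual part into account and prove our two factorization theorems.

\subsection{The dual part}

Let $K$ be any real function field and let $\Dr(K)$ be the real span of the cosines $\co(u)$ of all phases over $K$. The phases form a group containing $\iota$. By the product formulae for cosines, $\Dr(K)$ is a ring, and it contains the sines $\si(u)$ as well. Its elements are bounded. It is the ring introduced in~\cite{dress}, see also~\cite{cz}.

\begin{proposition}\label{prop:dual}
Let $M$ be a motion over $K$, written as in~\eqref{eq:decomposition}.
\begin{enumerate}
\item $M$ is a product of rotations and translations if, and only if, $M_1\in\Gamma(K)$. In this case, three translations suffice.
\item $M\in\Rot(K)$ if, and only if, $M_1\in\Gamma(K)$ and the coordinates of $v$ belong to $\Dr(K)$.
\end{enumerate}
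\end{proposition}

\begin{proof}
Taking primal parts shows that $M_1\in\Gamma(K)$ is necessary in both statements. Since $1+\frac12\epsilon v$ is a product of three translations, the first statement follows.

A rotation with phase $u$ acts as an affine map with coefficients in $\rr+\rr\,\co(u)+\rr\,\si(u)$. Thus, if $M\in\Rot(K)$, the image $v$ of the origin has coordinates in $\Dr(K)$. Conversely, take $e\in\im(\hh)$ and a rotation $R=a+bh$ with phase $u$ and with $h\in\s_\hh$ orthogonal to $e$. By Remark~\ref{rmk:constants}, the group $\Rot(K)$ contains
\[R(1+\epsilon e)R^{-1}\cdot R^{-1}(1+\epsilon e)R=1+2\epsilon\,\co(u)\,e.\]
Products of such elements give $1+\frac12\epsilon v$ for every $v$ with coordinates in $\Dr(K)$.
\end{proof}

The next lemma is due to Dress. We include its short proof.

\begin{lemma}\label{lemma:dress}
If $f\in K\setminus\Dr(K)$, then there exists a valuation ring $V\supset\rr$ of $K$ such that $f\notin V$ and $-1$ is not a square in the residue field of $V$.
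\end{lemma}

\begin{proof}
Let $V$ be a localization of $\Dr(K)$ at a maximal ideal such that $f\notin V$. For each $x\in K$, the phase of $1+xi$ shows that $\Dr(K)$ contains
\[\frac1{1+x^2},\qquad\frac x{1+x^2},\qquad\frac{x^2}{1+x^2}.\]
The first and the last add up to $1$, so one of them is a unit of $V$. Hence, $x$ or $1/x$ belongs to $V$. Moreover, $1+x^2$ is a unit of $V$ for all $x\in V$.
\end{proof}

\subsection{Motions with one parameter}

For curves, no obstruction remains.

\begin{theorem}\label{thm:curves}
Let $K$ be a real function field with one parameter. Every motion over $K$ is a product of rotations and at most three translations over $K$. It is a product of rotations over $K$ if, and only if, it is bounded.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:primal} and Proposition~\ref{prop:dual}, it suffices to prove that every bounded $f\in K$ belongs to $\Dr(K)$. Let $C$ be the smooth projective curve with function field $K$. The valuation rings of $K$ containing $\rr$ are $K$ and the local rings of the closed points of $C$. At nonreal points the residue field is $\cc$, while at real points $f$ has no pole. Lemma~\ref{lemma:dress} gives the conclusion.
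\end{proof}

Let us translate this result into the language of~\cite{gst}. If $\Omega$ is a slice domain, the slice preserving regular functions on $\Omega$ form an integral domain $\mathcal O$, and the algebra of slice regular functions $\Omega\to\D\hh$ is $\D\hh\otimes_\rr\mathcal O$. A function $f$ is \emph{tame} when $N(f)=f\cdot f^c$ belongs to $\mathcal O$. We call $f$ \emph{algebraic} if its coordinates in $\mathcal O$ are algebraic over $\rr(x)$.

\begin{corollary}
Let $f$ be a tame algebraic slice regular function on a slice domain, with $N(f)\not\equiv0$. There exists a nonzero $g\in\mathcal O$ such that $g\cdot f$ is a finite slice product of functions $a+bh$ and $a+\epsilon be$, with $h\in\s_{\D\hh}$ and $e\in\im(\hh)$. The functions $g,a,b$ can be chosen to be real polynomials in $x$ and in the coordinates of $f$.
\end{corollary}

\begin{proof}
The variable $x$ and the coordinates of $f$ are real-valued on an interval, so they generate a real function field with one parameter. We apply Theorem~\ref{thm:curves} and clear denominators.
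\end{proof}

\subsection{Motions with two parameters}

We call $M\in\D\hh[t,s]$ a \emph{motion polynomial} if $n(M)\in\rr[t,s]\setminus\{0\}$. It is \emph{reduced} if its coordinates have no nonconstant common factor. Each motion over $\rr(t,s)$ is a scalar multiple of a reduced motion polynomial.

\begin{theorem}\label{thm:two}
Let $M\in\D\hh[t,s]$ be a reduced motion polynomial and let $K=\rr(t,s)$.
\begin{enumerate}
\item $M$ is a product of rotations over $K$ if, and only if, $M$ is bounded and $n(M)=a^2+b^2$ for some coprime $a,b\in\rr[t,s]$.
\item Write $M_1=cQ$, with $c\in\rr[t,s]$ and $Q\in\hh[t,s]$ reduced. Then $M$ is a product of rotations and translations over $K$ if, and only if, $n(Q)$ is a sum of two coprime squares.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $M\in\Rot(K)$. Then $M$ is bounded and, by Lemma~\ref{lemma:special}, all irreducible factors of $n(M)$ are split. For each of them, choose one of the two complex factors $\pi,\bar\pi$. Since $n(M)\geq0$, the product of the chosen factors, taken with multiplicities and suitably scaled, is a polynomial $a+\iota b$ with $a^2+b^2=n(M)$. It is coprime to $a-\iota b$, so $a$ and $b$ are coprime.

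Conversely, suppose that $M$ is bounded and that $n(M)=a^2+b^2$ with $a,b$ coprime. By Gauss's lemma, $a,b$ remain coprime in $\rr(t)[s]$. Thus, $M_1\in\Gamma(K)$ by Remark~\ref{rmk:split} and Corollary~\ref{cor:ruled}. It remains to prove that each coordinate $f$ of $v=2M_2M_1^c/n(M)$ belongs to $\Dr(K)$.

By successively blowing up closed points of $\pp^2_\rr$, we obtain a smooth projective surface $X$ on which $f$ is a morphism to $\pp^1$. The real points of any nonempty Zariski open subset are dense in $X(\rr)$. As $f$ is bounded, the fiber $f^{-1}(\infty)$ has no real points. Suppose $f\notin\Dr(K)$ and let $V$ be as in Lemma~\ref{lemma:dress}. The center of $V$ on $X$ lies in $f^{-1}(\infty)$, and its residue field contains no square root of $-1$. Hence, the center is not a closed point. It is the generic point of a curve $Z\subseteq f^{-1}(\infty)$. There are three cases.
\begin{itemize}
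\item If $Z$ comes from the line at infinity or from blowing up a real point, then it has real points.
\item If $Z$ comes from blowing up a nonreal point, then its function field contains $\cc$.
\item Otherwise, $Z$ is defined by an irreducible factor of $n(M)$, which is split.
\end{itemize}
Each case is a contradiction, which proves the first statement. The second follows by applying the first to $Q$ and by using Proposition~\ref{prop:dual}.
\end{proof}

Three examples illustrate the scope of the criterion.

\begin{example}
The polynomial $Q=t^2+s^2-2+2ti+2sj$ has norm $(t^2+s^2)^2+2^2$, so it is a product of rotations. Its norm is irreducible over $\rr$. Hence, no real multiple of $Q$ is a product of univariate factors.
\end{example}

\begin{example}
The norm $1+t^2+s^2$ of $Q=1+ti+sj$ is irreducible over $\cc$. Thus, no chain of revolute and prismatic joints, however long, performs $Q$ with joint parameters in $\rr(t,s)$. Nevertheless, by Theorem~\ref{thm:curves}, the restriction of $Q$ to every irreducible real algebraic curve in the plane is a product of rotations.
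\end{example}

\begin{example}
The criterion is false for three parameters. The reduced polynomial
\[Q=t^2+s^2-z^2-1+2ti+2sj\]
has norm $(1+t^2+s^2-z^2)^2+(2z)^2$, a sum of two coprime squares. If $Q$ belonged to $\Gamma(\rr(t,s,z))$, then its restriction to $z=0$ would belong to $\Gamma(\rr(t,s))$ by Lemma~\ref{lemma:special}. This is impossible, because the restriction is reduced and has norm $(1+t^2+s^2)^2$. We leave open the characterization of products of rotations in three or more parameters.
\end{example}

\section{Applications to the construction of linkages}\label{sec:linkages}

A factorization provides an open chain that is able to follow a motion. In this section we constrain the chain so that it can do nothing else. The usual forms of Kempe's theorem~\cite{km,abbott} allow several configurations over each point of the curve. Here there will be exactly one.

\subsection{Bennett linkages}

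Let $\T\subset\cc$ be the unit circle and let $R_h(u)\in\mathrm{SE}(3)$ be the rotation with axis $h$ and phase $u\in\T$.

\begin{definition}
A \emph{linkage} is a finite connected graph with a base vertex, in which each edge $(x,y)$ is labeled by an axis $h\in\s_{\D\hh}$ and a displacement $c\in\mathrm{SE}(3)$. Its vertices are called \emph{links} and its edges (revolute) \emph{joints}. A \emph{configuration} assigns a \emph{pose} $g_x\in\mathrm{SE}(3)$ to each link, so that the base has pose $1$ and, for each joint,
\begin{equation}\label{eq:joint}
g_y=g_x\,R_h(u)\,c\quad\text{for some }u\in\T.
\end{equation}
\end{definition}

The configurations form a real algebraic set, the \emph{configuration space}. We say that an extension of a linkage by new links and joints is \emph{free} if each configuration extends in exactly one way, with the new poses depending regularly on the old ones.

We recall the classical linkage of Bennett~\cite{bennett}. Let $h,h'$ be skew lines, with angle $\alpha\in(0,\pi)$ and signed distance $\rho\sin\alpha$, and let $\beta\in(0,\pi)$ have $\sin\beta\neq\sin\alpha$. Then $h,h'$ are consecutive axes of a movable closed chain of four joints, with twist angles $\alpha,\beta,\alpha,\beta$, lengths $\rho\sin\alpha,\rho\sin\beta,\rho\sin\alpha,\rho\sin\beta$ and zero offsets. Its joint angles are $\theta,\theta',-\theta,-\theta'$, where $\theta$ is arbitrary and
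\begin{equation}\label{eq:bennett}
\tan\frac\theta2\,\tan\frac{\theta'}2=m,\qquad m:=\frac{\sin\frac{\beta+\alpha}2}{\sin\frac{\beta-\alpha}2}.
\end{equation}

\begin{remark}\label{rmk:bennett}
For each angle $\theta$ at $h$, this is the only way to close the chain. Indeed, a second way would give three rotations about the other three axes, not all trivial, whose product is the identity. A rotation has real trace, while a product of two nontrivial rotations about skew lines does not. Hence, one of the three rotations is trivial and the other two share their axis. This is impossible, because consecutive axes are skew and the two axes adjacent to $h$ lie at different distances from $h$.
\end{remark}

\begin{lemma}\label{lemma:copy}
Suppose that two links $x,y$ satisfy~\eqref{eq:joint} in all configurations, for fixed $h$ and $c$. Let $h'\in\s_{\D\hh}$ and let $\mu$ be a M\"obius transformation preserving $\T$. Then there exists a free extension containing a link with pose $g_xR_{h'}(\mu(u))$.
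\end{lemma}

\begin{proof}
Suppose first that $h,h'$ are skew. We add two links that form a Bennett linkage with $x$ and $y$, in which $x$ carries the axes $h,h'$. This extension is free by Remark~\ref{rmk:bennett}. By~\eqref{eq:bennett}, the phase at $h'$ is $\mu_0(u)$ for a M\"obius transformation $\mu_0$ with $|\mu_0(0)|=|(1+m)/(1-m)|^{\pm1}$. Turning the new axis in $y$ about $h$, and changing the frame of the new link, composes $\mu_0$ with arbitrary rotations of $\T$ on both sides. We thus realize every $\mu$ with $|\mu(0)|=|\mu_0(0)|$. As $\beta$ approaches $\alpha$ from either side, $m$ takes all values of large modulus. This proves the lemma when $|\mu(0)|$ is sufficiently close to $1$.

In general, choose a line $h''$ skew to both $h$ and $h'$, and write $\mu=\mu_2\circ\mu_1$. If $|\mu_1(0)|$ is close to $1$, then so is $|\mu_2(0)|=|\mu(\mu_1^{-1}(0))|$. We apply the previous case twice, from $h$ to $h''$ and from $h''$ to $h'$.
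\end{proof}

\subsection{Universality}

Following Kempe~\cite{kempe}, we now impose a trigonometric equation by closing a polygon. Bennett linkages replace his parallelograms and antiparallelograms, so that no unwanted configurations arise.

\begin{proposition}\label{prop:constrain}
Consider an open chain with poses $g_l=R_{h_1}(u_1)\cdots R_{h_l}(u_l)$, for $0\leq l\leq n$, and a real algebraic subset $Z\subseteq\T^n$. The chain can be extended to a linkage whose configuration space is mapped biregularly onto $Z$ by $(u_1,\dots,u_n)$.
\end{proposition}

\begin{proof}
Let us call a function $w:\T^n\to\T$ a \emph{crank} if some free extension of the chain has a link with pose $R_i(w)$. We repeatedly use Lemma~\ref{lemma:copy}.

First, each $w_l:=u_1\cdots u_l$ is a crank. Indeed, copying the phase $u_l$ to the axis $h_{l-1}$ gives a link with pose $g_{l-1}R_{h_{l-1}}(u_l)=g_{l-2}R_{h_{l-1}}(u_{l-1}u_l)$. We continue down to the base and finally copy to the axis $i$.

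Second, if $w,w'$ are cranks, then so is $w\,\mu(w'/w)$ for each M\"obius transformation $\mu$ preserving $\T$. Since $1$ is a crank, so are $\mu(w)$ and, in particular, $1/w$. Hence, so are $w^2/w'$ and $w^2w'$. It follows that all products of squares of cranks are cranks. Their complex span is a ring $\mathcal S$. This ring contains every crank $w$. Indeed, $f:=(2w-1)/(2-w)$ is a crank and
\[f^2(4-w^2)^2=4(w^2-1)^2+9w^2+12(w^3-w),\]
whence $w^3-w\in\mathcal S$. Applying this to the crank $\iota w$, we get $w^3+w\in\mathcal S$, so that $w\in\mathcal S$.

The set $Z$ is the zero set of a single Laurent polynomial $\Phi$ in $w_1,\dots,w_n$. By the previous step, $\Phi=\sum_{m=1}^Nc_mx_m$ for suitable cranks $x_m$ and constants $c_m\in\cc$.

Third, we identify the plane orthogonal to $i$ with $\cc$ and denote by $T_z$ the translation by $z\in\cc$. Let $z_l:=\sum_{m\leq l}c_mx_m$. We claim that, for each $l$, some free extension has links $y_1,\dots,y_N$ with poses $T_{z_l}R_i(x_m)$, $1\leq m\leq N$. This is clear for $l=0$. Suppose it holds for $l-1$. For $m\neq l$, the links $y_l,y_m$ satisfy~\eqref{eq:joint} with axis $i$ and phase $x_m/x_l$. Copying this phase to the parallel axis through the point $c_l$ of $y_l$, we obtain the pose
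\[T_{z_{l-1}}R_i(x_l)\cdot T_{c_l}R_i(x_m/x_l)T_{-c_l}=T_{z_l}R_i(x_m)T_{-c_l}.\]
For $m=l$, this is the pose of $y_l$ itself. A change of frame in each link removes the constant factor $T_{-c_l}$ and proves the claim.

For $l=N$, we have a link with pose $T_\Phi R_i(x_N)$. We connect it to the base by a joint with axis $i$. This last joint imposes exactly the equation $\Phi=0$.
\end{proof}

We conclude by showing that factorization characterizes the motions of arbitrary linkages, with any number of loops.

\begin{theorem}\label{thm:linkage}
For a motion $M$ over a real function field $K$, the following are equivalent.
\begin{enumerate}
\item $M$ is a product of rotations over $K$.
\item There exists a linkage whose configuration space is irreducible with function field $K$, and in which the pose of one link is $M$.
\end{enumerate}
If $K$ is the function field of a smooth projective curve $C$, then every bounded motion over $K$ has these properties, and the configuration space can be chosen biregularly isomorphic to $C(\rr)$.
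\end{theorem}

\begin{proof}
Assume property 2. The phase of each joint is $u=c+\iota c'$ with $c,c'\in K$ and $c^2+c'^2=1$. It is the phase of the rotation $(1+c)+c'h$, or of $h$ if $u=-1$. Multiplying along a path from the base and using Remark~\ref{rmk:constants}, we get property 1.

Conversely, let $M$ be a product of rotations with axes $h_l$ and phases $u_l$. By inserting products $RR^{-1}$, we can include any finite set of phases among the $u_l$. Thus, we may assume that the functions $\co(u_l),\si(u_l)$ generate $K$. The Zariski closure $Z\subseteq\T^n$ of the image of $\varphi:=(u_1,\dots,u_n)$ is then irreducible, with function field $K$. Property 2 follows from Proposition~\ref{prop:constrain}.

In the case of a curve, bounded motions have property 1 by Theorem~\ref{thm:curves}. Let us realize $C(\rr)$ as a compact nonsingular algebraic subset of some $\rr^N$. The coordinate functions are bounded, so they belong to $\Dr(K)$, as shown in the proof of that theorem. We may therefore assume that they are linear combinations of the $\co(u_l)$. Then $\psi\circ\varphi$ is the identity for a polynomial map $\psi:\T^n\to\rr^N$. The map $\varphi$ is regular on all of $C(\rr)$, because bounded functions have no real poles. Its image is the algebraic set
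\[\{u\in\T^n:\psi(u)\in C(\rr),\ \varphi(\psi(u))=u\}.\]
Hence, this image equals $Z$ and $\varphi:C(\rr)\to Z$ is biregular.
\end{proof}

In particular, Theorem~\ref{thm:two} determines all rational two-parameter motions that a linkage with revolute joints can perform with every joint depending rationally on the two parameters.

\end{document}
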